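\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\title{Bourgain's $\Lambda(p)$ selection theorem: a short counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain's selection theorem says that among $N$ orthogonal functions
bounded by one there are $\lceil N^{2/p}\rceil$ which satisfy the
$\Lambda(p)$ inequality with a constant depending only on $p>2$. We give
a short elementary proof. It shows that a uniformly random subsystem of
this size works with probability at least $1-N^{-A}$, with constant
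$C_p\sqrt{1+A}$, for every $A>0$. One union bound shows that any sum of
$k$ selected functions with rounded coefficients has only $O(k)$
exceptional indices in the selected set. We then build a sum term by
term, avoiding the exceptional indices, and bound its $L^p$ norm by
Taylor's formula.
\end{abstract}

\section{Introduction}

Throughout, $(X,\mu)$ is a probability space, $\|\cdot\|_q$ is the norm
of the complex space $L^q(X,\mu)$, and
$\langle u,v\rangle=\int_Xu\overline v\,d\mu$. We abbreviate
$\{1,\ldots,N\}$ to $[N]$. If $\phi_1,\ldots,\phi_N$ are pairwise
orthogonal and $\|\phi_i\|_2\le1$, then Bessel's inequality, applied
after normalizing the nonzero $\phi_i$, gives
\begin{equation}\label{eq:bessel}
  \sum_{i=1}^N|\langle g,\phi_i\rangle|^2\le\|g\|_2^2\qquad(g\in L^2).
\end{equation}
Equivalently, the map $a\mapsto\sum_ia_i\phi_i$ is a contraction from
$\ell^2$ to $L^2$. Bourgain \cite{Bourgain} proved that for uniformly
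bounded functions this map is also bounded into $L^p$, once it is
restricted to a suitable set of about $N^{2/p}$ indices. We prove his
theorem in the form stated by Burstein, Iosevich and Krause
\cite[Theorem 1.1]{BIK}.

\begin{theorem}[Selection with high probability]\label{thm:main}
For each $p>2$ there is a constant $C_p$ with the following property.
Let $N\ge1$, and let $\phi_1,\ldots,\phi_N$ be pairwise orthogonal
functions on a probability space with $\|\phi_i\|_\infty\le1$. Then some
set $S\subset[N]$ with exactly $\lceil N^{2/p}\rceil$ elements satisfies
\begin{equation}\label{eq:main}
  \Bigl\|\sum_{i\in S}a_i\phi_i\Bigr\|_p
  \le C_p\Bigl(\sum_{i\in S}|a_i|^2\Bigr)^{1/2}
  \qquad\text{for all }a\in\mathbb C^S.
\end{equation}
For $N\ge2$, a uniformly random set of that size satisfies
\eqref{eq:main} with probability at least $1-\frac1N$.
\end{theorem}

\subsection{Failure probabilities and earlier proofs}

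Let $K_p(S)$ be the best constant in \eqref{eq:main} for a given set
$S$. The same proof gives every polynomial rate of failure, as in
\cite[Corollary 1.2]{BIK}.

\begin{corollary}[Any polynomial rate]\label{cor:poly}
In the setting of Theorem~\ref{thm:main}, let $N\ge2$ and $A>0$. A
uniformly random set $S$ of size $\lceil N^{2/p}\rceil$ satisfies
\[
  \mathbb P\bigl(K_p(S)\le C_p\sqrt{1+A}\,\bigr)\ge1-N^{-A}.
\]
\end{corollary}

Bourgain's proof, of which \cite{JLOV} is a detailed account, combines
decoupling, entropy estimates and chaining, and treats several ranges of
$p$ separately. Talagrand \cite{Talagrand} found a second proof by
majorizing measures; see also \cite[Section 19.3]{TalagrandBook}. The
most elementary earlier proof that we know, and the closest to ours, is
that of \cite{BIK}. It runs a greedy approximation in $L^{2p}$ through
about $\log N$ accuracies and takes a union bound over the possible
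histories. The resulting restriction estimate is applied with two
different parameters, and the two distributional bounds so obtained are
integrated over complementary ranges.

The proof below has one counting step and one pass through the selected
set. It takes place in $L^p$ itself, and it needs no dyadic
decomposition, exponential moment or distribution function. Two changes
make this possible. First, we count only sums whose terms already belong
to $S$. With $m=|S|$, a sum of $k$ terms then costs $O(\log(em/k))$ per
term in the union bound, where a history in \cite{BIK} costs about
$\log N$ per update. Second, we do not approximate all the coefficients
of a test function. We only need to capture a fixed fraction of their
squared sum, so we are free to skip inconvenient indices.

\subsection{The \texorpdfstring{$\Lambda(p)$}{Lambda(p)} problem and the sources of the argument}

A set of integers is a $\Lambda(p)$ set, for $p>2$, if the $L^p$ and
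$L^2$ norms are equivalent on the trigonometric polynomials with
frequencies in that set. Rudin \cite{Rudin} asked whether these classes
are distinct for distinct $p$, and Bourgain deduced from the selection
theorem that they are.

Only the proof given here is claimed as new, and several of its
ingredients are borrowed. From \cite{Bourgain} come the ordering of
coefficients by size, the expansion of the $p$th power about a sum of
leading terms, and the use of \eqref{eq:bessel} together with the bound
of order $\sqrt k$ for a normalized sum of $k$ terms. Logarithms of the
form $\log(m/k)$ also occur there, after decoupling. From \cite{BIK} we
take the plan of building a discrete sum one term at a time against a
test function, controlling each step by a second order inequality, and
taking a union bound over the sets of large coefficients attached to the
possible sums. Counting objects described by a small part of the random
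sample itself is the sample compression argument of Littlestone and
Warmuth; see \cite{FW}. No result from these papers is used in the proof.

\subsection{Notation and plan}

We write $q'=q/(q-1)$ and $\supp b=\{i:b_i\ne0\}$. The letter $C_p$
stands for a constant that depends on $p$ alone and may change from line
to line. Section~\ref{sec:count} contains the only probabilistic step.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:poly}. Section~\ref{sec:complements}, which is not
needed for either, discusses sharpness and systems bounded in $L^r$.

\section{A uniform bound on exceptional indices}\label{sec:count}

Let $1\le k\le m\le N$. Denote by $\mathcal B_k$ the set of vectors
$b\in\mathbb Z^N$ with exactly $k$ nonzero entries and
$\sum_i|b_i|\le2m$. Such a vector is determined by its support, its
signs, and the $k$ successive partial sums of its nonzero absolute
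values, which are distinct elements of $[2m]$. Hence
\begin{equation}\label{eq:count}
  |\mathcal B_k|\le\binom Nk2^k\binom{2m}k.
\end{equation}

\begin{lemma}\label{lem:count}
Assume \eqref{eq:bessel}. Let $\varepsilon>0$, and let
$D\ge\max\{6,2/\varepsilon\}$ be an integer. For each $k\in[m]$ and
$b\in\mathcal B_k$, fix a function $g_b\in L^2$, and define the set of
exceptional indices
\[
  E(b)=\Bigl\{i\in[N]\setminus\supp b:\
    |\langle g_b,\phi_i\rangle|^2>
    \frac1N\Bigl(\frac mk\Bigr)^{1+\varepsilon}\|g_b\|_2^2\Bigr\}.
\]
Let $S$ be a uniformly random $m$-element subset of $[N]$. With
probability at least $1-m^{2-\varepsilon D}$,
\begin{equation}\label{eq:good}
  |S\cap E(b)|<Dk\qquad
  \text{for all $k\in[m]$ and all $b\in\mathcal B_k$ with }\supp b\subset S.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bessel}, $|E(b)|\le N(k/m)^{1+\varepsilon}$. If
\eqref{eq:good} fails for some $k$, then $S$ contains the disjoint union
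of $\supp b$ and $U$, for some $b\in\mathcal B_k$ and some
$U\subset E(b)$ with $|U|=Dk$. In particular $k\le m/2$. A fixed set of
size $j\le m$ lies in $S$ with probability
$\prod_{l<j}\frac{m-l}{N-l}\le(m/N)^j$. Using \eqref{eq:count} and
$\binom nj\le(en/j)^j$, we bound the probability of failure at $k$ by
\begin{align*}
  |\mathcal B_k|\Bigl(\frac mN\Bigr)^k\cdot
  \max_{b\in\mathcal B_k}\binom{|E(b)|}{Dk}\Bigl(\frac mN\Bigr)^{Dk}
  &\le\Bigl(\frac{2em}k\Bigr)^{2k}
     \Bigl(\frac eD\Bigl(\frac km\Bigr)^{\varepsilon}\Bigr)^{Dk}\\
  &\le2^{-k}\Bigl(\frac km\Bigr)^{(\varepsilon D-2)k},
\end{align*}
because $4e^2(e/D)^D\le\frac12$ for $D\ge6$. Since $k\le m/2$, we have
$(m/k)^k\ge2^{k-1}m/k\ge m$. The probability of failure at $k$ is
therefore at most $2^{-k}m^{2-\varepsilon D}$, and we sum over $k\ge1$.
\end{proof}

\section{Proof of the selection theorem}\label{sec:proof}

The case $N=1$ is trivial, so let $N\ge2$. Put
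\[
  m=\lceil N^{2/p}\rceil,\qquad \varepsilon=\frac{p-2}4,\qquad
  G(f)=|f|^{p-2}f.
\]
Apply Lemma~\ref{lem:count} to the functions
\[
  g_b=G(v_b),\qquad\text{where}\quad
  v_b=\frac1{\sqrt m}\sum_{i=1}^Nb_i\phi_i,
\]
with an integer $D\ge\max\{6,2/\varepsilon\}$ to be chosen at the end.
Fix a set $S$ satisfying \eqref{eq:good}. We will show that
$K_p(S)\le C_p\sqrt D$, arguing by duality.

\subsection{A sum that avoids the exceptional indices}\label{sec:build}

Let $\|h\|_{p'}\le1$, and put $t_i=\operatorname{Re}\langle\phi_i,h\rangle$.
List the elements of $S$ in nonincreasing order of $|t_i|$, and cut the
list into $n$ consecutive blocks of length $L=D+1$, the last possibly
shorter. For $0\le k<n$, let $s_k$ be the value of $|t_i|$ at position
$Lk+1$, which is the largest value in its block. Then
\begin{equation}\label{eq:blocks}
  \sum_{i\in S}t_i^2\le L\sigma^2,\qquad\text{where}\quad
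  \sigma^2=\sum_{k<n}s_k^2.
\end{equation}
Our aim is to prove $\sigma\le C_p$, so we may assume $\sigma>0$. Let
$c_k$ be the least integer multiple of $1/\sqrt m$ that is strictly
greater than $s_k/\sigma$. Since $n\le m$, the triangle inequality in
$\ell^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:c}
  \sum_{k<n}c_k^2\le4,\qquad
  \sum_{j<k}c_j\le2\sqrt k\quad(1\le k\le n).
\end{equation}

We now choose distinct indices $i_0,\ldots,i_{n-1}\in S$, with $i_k$
among the first $Lk+1$ entries of the list, and set
\[
  f_0=0,\qquad f_{k+1}=f_k\pm c_k\phi_{i_k},
\]
the sign being that of $t_{i_k}$ (either sign if $t_{i_k}=0$). Let $i_0$
be the first entry. Suppose that $1\le k<n$ and that
$i_0,\ldots,i_{k-1}$ have been chosen. By \eqref{eq:c}, $f_k=v_b$ for a
vector $b\in\mathcal B_k$ with support $\{i_0,\ldots,i_{k-1}\}\subset S$.
By \eqref{eq:good}, at most $k+Dk=Lk$ elements of $S$ lie in
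$\supp b\cup E(b)$. So one of the first $Lk+1$ entries lies outside this
set, and we take it to be $i_k$.

The position of $i_k$ in the list ensures that $|t_{i_k}|\ge s_k$.
Writing $R=\max_{k\le n}\|f_k\|_p$, we conclude that
\begin{equation}\label{eq:lower}
  R\ge\operatorname{Re}\langle f_n,h\rangle
   =\sum_{k<n}c_k|t_{i_k}|
   \ge\sum_{k<n}\frac{s_k^2}{\sigma}=\sigma.
\end{equation}

\subsection{Bounding the norm of the sum}

For $z,w\in\mathbb C$, the function $\tau\mapsto|z+\tau w|^p$ is twice
continuously differentiable on $\mathbb R$. Its derivative at $0$ is
$p\operatorname{Re}(|z|^{p-2}z\overline w)$, and its second derivative is
at most $p(p-1)|z+\tau w|^{p-2}|w|^2$. Apply Taylor's formula with
$z=f_k(x)$ and $w=\pm c_k\phi_{i_k}(x)$, integrate over $X$, and use
H\"older's inequality on the remainder. This gives
\[
  \|f_{k+1}\|_p^p-\|f_k\|_p^p
  \le pc_k|\langle G(f_k),\phi_{i_k}\rangle|
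   +p(p-1)c_k^2\int_0^1(1-\tau)\|f_k\pm\tau c_k\phi_{i_k}\|_p^{p-2}\,d\tau.
\]
The norm inside the integral is at most $R$, by convexity. Sum these
inequalities up to the index at which $R$ is attained. By \eqref{eq:c},
the Cauchy--Schwarz inequality and $G(f_0)=0$,
\begin{equation}\label{eq:taylor}
  R^p\le2p\Bigl(\sum_{k=1}^{n-1}|\langle G(f_k),\phi_{i_k}\rangle|^2\Bigr)^{1/2}
       +2p(p-1)R^{p-2}.
\end{equation}

To estimate the sum, note that $\|f_k\|_\infty\le2\sqrt k$ by
\eqref{eq:c}, and that $m\le2N^{2/p}$. Since $p/2=1+2\varepsilon$, these
two facts give
\[
  \|G(f_k)\|_2^2\le\|f_k\|_\infty^{p-2}\|f_k\|_p^p\le C_pk^{2\varepsilon}R^p,
  \qquad \frac1N\le C_pm^{-1-2\varepsilon}.
\]
The index $i_k$ was chosen to be neither previously used nor
exceptional, so
\begin{equation}\label{eq:small}
  |\langle G(f_k),\phi_{i_k}\rangle|^2
  \le\frac1N\Bigl(\frac mk\Bigr)^{1+\varepsilon}\|G(f_k)\|_2^2
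  \le C_p\frac{k^{\varepsilon-1}}{m^\varepsilon}R^p.
\end{equation}
As $\sum_{k=1}^mk^{\varepsilon-1}\le\max\{1,1/\varepsilon\}m^\varepsilon$,
inequality \eqref{eq:taylor} becomes
\[
  R^p\le C_p\bigl(R^{p/2}+R^{p-2}\bigr).
\]
Both exponents on the right are smaller than $p$. Hence $R\le C_p$, and
$\sigma\le C_p$ by \eqref{eq:lower}.

\subsection{Duality and the probability bound}\label{sec:end}

By \eqref{eq:blocks}, we have shown that
$\sum_{i\in S}(\operatorname{Re}\langle\phi_i,h\rangle)^2\le C_pD$
whenever $\|h\|_{p'}\le1$. Applying this to $h$ and to $\sqrt{-1}\,h$
gives $\sum_{i\in S}|\langle\phi_i,h\rangle|^2\le C_pD$. Thus, for every
$a\in\mathbb C^S$,
\[
  \Bigl\|\sum_{i\in S}a_i\phi_i\Bigr\|_p
  =\sup_{\|h\|_{p'}\le1}\Bigl|\sum_{i\in S}a_i\langle\phi_i,h\rangle\Bigr|
  \le C_p\sqrt D\Bigl(\sum_{i\in S}|a_i|^2\Bigr)^{1/2}.
\]
Given $A>0$, let $D$ be the least integer with $D\ge6$ and
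$\varepsilon D\ge2+pA/2$. Then $D\le C_p(1+A)$, and \eqref{eq:good} fails
with probability at most $m^{-pA/2}\le N^{-A}$. This proves
Corollary~\ref{cor:poly}. The case $A=1$ gives the probability statement
of Theorem~\ref{thm:main}, and the existence statement follows because
$1-\frac1N>0$.\qed

\begin{remark}
At the size $m\approx N^{2/p}$, a sum of $k$ terms has a margin of
$(k/m)^{p/2-1}=(k/m)^{2\varepsilon}$ to spare. One factor
$(k/m)^\varepsilon$ pays for the union bound in Lemma~\ref{lem:count}.
The other makes \eqref{eq:small} summable in $k$ with no logarithmic
loss.
\end{remark}

\section{Complements}\label{sec:complements}

\subsection{Characters and sharpness}

Theorem~\ref{thm:main} applies to any $N$ distinct characters of the
circle. For the frequencies $1,\ldots,N$, a standard example shows that
the exponent $2/p$ cannot be increased. If $S\subset[N]$ is nonempty,
then $\sum_{j\in S}\cos(2\pi jx)\ge|S|/2$ for $|x|\le1/(6N)$, and so
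$K_p(S)\ge\frac12|S|^{1/2}(3N)^{-1/p}$.

\subsection{Systems bounded in \texorpdfstring{$L^r$}{Lr}}

A truncation of $G$ extends the proof to unbounded functions. The
following result is \cite[Theorem 4.2]{BIK}, where its earlier history
is described.

\begin{theorem}[Selection under an $L^r$ bound]\label{thm:lr}
Let $2<p<r<\infty$, $A>0$ and $N\ge2$, and put
$\theta=\frac{2(r-p)}{p(r-2)}$. If $\phi_1,\ldots,\phi_N$ are pairwise
orthogonal and $\|\phi_i\|_r\le1$, then a uniformly random set
$S\subset[N]$ of size $m=\lceil N^\theta\rceil$ satisfies
$K_p(S)\le C_{p,r}\sqrt{1+A}$ with probability at least $1-N^{-A}$.
\end{theorem}

\begin{proof}
Put $\kappa=r/(r-p)$ and $\varepsilon=\kappa(p-2)/8$. Then
$1/\theta=1+4\varepsilon$, so $1/N\le C_{p,r}m^{-1-4\varepsilon}$. Let
$D$ be the least integer with $D\ge6$ and $\varepsilon D\ge2+A/\theta$,
and apply Lemma~\ref{lem:count} to
\[
  g_b=G(v_b)\,1_{\{|v_b|\le(km)^{\kappa/4}\}}\qquad(b\in\mathcal B_k).
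\]
The probability of failure is at most $m^{-A/\theta}\le N^{-A}$. The
construction in Section~\ref{sec:build} and inequality \eqref{eq:taylor}
are unchanged, since they use only \eqref{eq:good} and
$\|\phi_i\|_p\le1$.

Let $1\le k<n$ and write $f_k=v_b$ as before. We have
$\|g_b\|_2^2\le(km)^{2\varepsilon}R^p$, so the choice of $i_k$ gives
\[
  |\langle g_b,\phi_{i_k}\rangle|^2
  \le C_{p,r}k^{\varepsilon-1}m^{-\varepsilon}R^p.
\]
Where $|f_k|>(km)^{\kappa/4}$, the identity $p-1=p/r'-1/\kappa$ gives
$|G(f_k)|\le(km)^{-1/4}|f_k|^{p/r'}$. By H\"older's inequality,
\[
  |\langle G(f_k)-g_b,\phi_{i_k}\rangle|^2\le(km)^{-1/2}R^{2p/r'}.
\]
Since $\sum_{k=1}^m(km)^{-1/2}\le2$, inequality \eqref{eq:taylor} yields
$R^p\le C_{p,r}(R^{p/2}+R^{p/r'}+R^{p-2})$. All three exponents on the
right are smaller than $p$, so $R\le C_{p,r}$. The duality argument of
Section~\ref{sec:end} completes the proof.
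\end{proof}

\end{document}
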